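# A duality-free proof of $p$-Selmer growth in cyclic extensions of degree $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Česnavičius proved that the $p$-Selmer group of a nonzero abelian variety over a global field is unbounded in cyclic extensions of degree $p$, under an extra hypothesis in characteristic $p$. We give a short proof that uses no duality theorem and no class field theory. It also removes the extra hypothesis.

## 1. Introduction

Let $p$ be a prime, $K$ a global field, and $A$ an abelian variety over $K$ of dimension $g\ge 1$. For a finite extension $L/K$, put
$$\operatorname{Sel}_p A_L=\ker\Big(H^1(L,A[p])\to\prod_u H^1(L_u,A)\Big),$$
where $u$ runs over all places of $L$. Cohomology is fppf cohomology, which for smooth groups is Galois cohomology.

> **Theorem.** For every such $p$, $K$ and $A$, the order of $\operatorname{Sel}_p A_L$ is unbounded as $L$ ranges over the $\mathbb Z/p\mathbb Z$-extensions of $K$.

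### Previous results

Matsuno [Ma] treated elliptic curves over $\mathbb Q$. Clark–Sharif [CS] and Creutz [Cr] proved that the $p$-torsion of the Tate–Shafarevich group is unbounded in extensions of degree $p$, not required to be Galois. The former treat elliptic curves with $p\ne\operatorname{char}K$, and the latter certain principally polarized abelian varieties over number fields.

Česnavičius [Če, Theorems 1.2 and 5.6] proved the Theorem when $A[p](\overline K)\neq0$ or $A$ is supersingular. In the remaining case he proved that $\operatorname{Sel}_{p^n}$ is unbounded in $\mathbb Z/p^n\mathbb Z$-extensions, for some $n$ depending on $A$. For $p\neq\operatorname{char}K$, Ouyang and Xie [OX] later strengthened his conclusion to unboundedness of the $p$-torsion of the Tate–Shafarevich group.

The only proof of Česnavičius's full theorem that I know is the original one. It builds a Cassels–Poitou–Tate sequence for finite flat group schemes from global flat duality and the topology of local cohomology groups. It then applies Tate local duality, a Grunwald–Wang theorem, local class field theory and the slope theory of $p$-divisible groups.

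### What is new

The proof below uses none of these tools, nor even the finiteness of Selmer groups. It has two cases.

* If $p\ne\operatorname{char}K$, a single Kummer-theoretic construction produces both the Selmer classes and the field $L$.
* If $p=\operatorname{char}K$, we take torsors that have a point over the inseparable extension $y^p=t$. By the implicit function theorem, they have points everywhere locally over a nearby cyclic extension $y^p-\varepsilon^{p-1}y=t$.

The second argument applies to every $A$. It therefore settles the case excluded in [Če, Theorem 1.2] and shows that one may always take $n=1$ in [Če, Theorem 5.6].

Some ingredients have precedents. Making given torsors locally trivial by a ramified extension is the strategy of [CS] and [Cr], based on Lang–Tate [LT]. Corestrictions of Kummer classes appear in [CS]. Perturbing an inseparable equation to a separable one is a classical device of valuation theory.

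## 2. Standard facts and a reduction

We say that a class *dies* over a field if its restriction to that field is zero. We write $k^{\mathrm{nr}}$ for the maximal unramified extension of a nonarchimedean local field $k$.

We use the finiteness of class groups, weak approximation, the existence of infinitely many places that split completely in a given finite Galois extension, and the implicit function theorem over local fields. We also use four textbook facts.

**(A) Kummer theory** [Mi1, III.4]. For any field $k$, we have $H^1(k,\mu_p)=k^\times/k^{\times p}$. If $\operatorname{char}k=p$, then $H^1(k,\alpha_p)=k/k^p$.

**(B) Inflation–restriction** [Mi1, III.2.20–2.21]. Let $E/k$ be finite Galois with group $\Gamma$, and let $M$ be a finite commutative $k$-group scheme. There is an exact sequence
$$0\to H^1(\Gamma,M(E))\to H^1(k,M)\to H^1(E,M)^\Gamma\to H^2(\Gamma,M(E)).$$

**(C) Lang's theorem with Hensel's lemma** [Mi2, I.3.8]. If an abelian variety $A$ has good reduction over a nonarchimedean local field $k$, then any class in $H^1(k,A)$ that dies over $k^{\mathrm{nr}}$ is zero.

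**(D)** [SGA3, XVII, 4.2.1]. Over a field of characteristic $p$, a finite commutative connected group scheme with connected Cartier dual is a successive extension of copies of $\alpha_p$.

Now let $L/K$ be cyclic of degree $p$. By (B), the kernel of $H^1(K,A[p])\to H^1(L,A[p])$ is $H^1(\operatorname{Gal}(L/K),A[p](L))$. A cocycle on a cyclic group is determined by its value at a generator, so this kernel has order at most $p^{2g}$. It therefore suffices to prove the following.

> **Claim.** For every $N$ there are a cyclic extension $L/K$ of degree $p$ and $N$ distinct classes in $H^1(K,A[p])$ whose images in $H^1(L_u,A)$ vanish for all places $u$ of $L$.

Indeed, such an $L$ satisfies $\#\operatorname{Sel}_pA_L\ge N/p^{2g}$.

## 3. Classes supported at one place

In this section the characteristic is arbitrary. Let $F/K$ be finite Galois with group $\Gamma$. Let $S$ be a finite nonempty set of places of $K$ containing the archimedean ones, and let $R$ be the ring of elements of $F$ that are integral at all places not above $S$. We take $S$ so large that $R$ is a principal ideal domain. Fix distinct places $v_1,v_2,\ldots\notin S$ of $K$ that split completely in $F$.

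Let $M$ be a $K$-group scheme with an isomorphism $M_F\cong\mu_p^r$, where $r\ge1$. By (A), a class $\eta\in H^1(F,M)$ is a tuple $(b_1,\dots,b_r)\in(F^\times/F^{\times p})^r$. For a place $w$ of $F$ not above $S$, viewed as a normalized valuation, put
$$w(\eta)=(w(b_1),\dots,w(b_r))\in\mathbb F_p^r .$$
The *support* of $\eta$ is the set of such $w$ with $w(\eta)\neq0$.

For $\sigma\in\Gamma$, the class $\sigma\eta$ is obtained from $(\sigma b_1,\dots,\sigma b_r)$ by applying an element of $\operatorname{Aut}(\mu_p^r)=\mathrm{GL}_r(\mathbb F_p)$. An invertible matrix does not change the support, so
$$\operatorname{supp}(\sigma\eta)=\sigma(\operatorname{supp}\eta).$$
In particular, for $\xi\in H^1(K,M)$, the support of $\xi|_F$ consists of all the places above a certain set of places of $K$. We denote that set by $\operatorname{supp}\xi$.

**Lemma 1.** *There are classes $\xi_1,\xi_2,\ldots\in H^1(K,M)$ with $\operatorname{supp}\xi_i=\{v_i\}$. They are linearly independent over $\mathbb F_p$.*

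*Proof.* Choose a place $w$ of $F$ above $v_i$ and a generator $a$ of the corresponding prime ideal of $R$. The class $\eta=(a,1,\dots,1)$ has support $\{w\}$. Since $v_i$ splits completely, the places $\sigma w$ for $\sigma\in\Gamma$ are distinct. So the support of $\sum_\sigma\sigma\eta$ is exactly the set of places above $v_i$.

This sum is the restriction of a class $\xi_i\in H^1(K,M)$. If $p\ne\operatorname{char}K$, take $\xi_i$ to be the corestriction of $\eta$ in Galois cohomology. If $p=\operatorname{char}K$, then $M(F)=0$, so every $\Gamma$-invariant class descends by (B).

The $\xi_i$ are independent because their supports are nonempty and disjoint. ∎

## 4. Proof of the Claim when $p\neq\operatorname{char}K$

Take $F=K(A[p],\mu_p)$. Choose $S$ as in §3, containing also the places that divide $p$, ramify in $F$, or are of bad reduction for $A$. Both $A[p]$ and $\mathbb Z/p\mathbb Z$ become powers of $\mu_p$ over $F$. Lemma 1 therefore gives
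$$\xi_i\in H^1(K,A[p]),\qquad \chi_i\in H^1(K,\mathbb Z/p\mathbb Z),\qquad \operatorname{supp}\xi_i=\operatorname{supp}\chi_i=\{v_i\}.$$

**Support measures ramification.** Let $M$ be either of these two groups and let $\xi\in H^1(K,M)$. Let $v\notin S$, and let $E/K_v$ be a finite extension with ramification index $e$. Embed $F$ in $K_v^{\mathrm{nr}}\subset E^{\mathrm{nr}}$ over $K$, and let $w$ be the induced place of $F$.

By Hensel's lemma, every unit of $E^{\mathrm{nr}}$ is a $p$-th power. So the valuation identifies $H^1(E^{\mathrm{nr}},M)$ with $\mathbb F_p^r$, and $\xi$ maps to $e\cdot w(\xi|_F)$. Hence
$$\xi\text{ dies over }E^{\mathrm{nr}}\iff v\notin\operatorname{supp}\xi\ \text{ or }\ p\mid e.\tag{1}$$

**The field.** Fix $n\geq1$. By (1) with $E=K_{v_i}$, the Galois character $\chi_1+\dots+\chi_n$ is ramified at each of $v_1,\dots,v_n$. It therefore cuts out a cyclic extension $L/K$ of degree $p$ with ramification index $p$ at these places.

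**The classes.** Let $V$ be the span of $\xi_1,\dots,\xi_n$, so that $\#V=p^n$. Every $\xi\in V$ has support in $\{v_1,\dots,v_n\}$. By (1), $\xi$ dies over $L_u^{\mathrm{nr}}$ for every place $u$ of $L$ not above $S$. By (C), its image in $H^1(L_u,A)$ is zero for all such $u$.

To handle the places above $S$, pass to the subgroup
$$V_0=\ker\Big(V\to\prod_{v\in S}H^1(K_v,A[p])\Big).$$
Each factor on the right is finite, by (A) and (B) applied to $F_w/K_v$, because $F_w^\times/F_w^{\times p}$ is finite. The order $c$ of the product does not depend on $n$.

Thus $V_0$ has at least $p^n/c$ elements, and they all vanish in $H^1(L_u,A)$ for every place $u$. Taking $n$ large proves the Claim. ∎

## 5. Proof of the Claim when $p=\operatorname{char}K$

**Lemma 2.** *Infinitely many classes in $H^1(K,A[p])$ die over $K^{1/p}$.*

*Proof.* Let $G\subset A[p]$ be the kernel of the relative Frobenius $A\to A^{(p)}$. Since $A$ is smooth, the coordinate ring of $G$ is $K[x_1,\dots,x_g]/(x_1^p,\dots,x_g^p)$. In particular, $G$ is connected and nonzero.

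Let $\operatorname{Spec}B$ be a $G$-torsor over $K$. Then $B\otimes_K\overline K\cong\overline K[x_1,\dots,x_g]/(x_1^p,\dots,x_g^p)$, so every $b\in B$ satisfies $b^p\in B\cap\overline K=K$. The map $b\mapsto(b^p)^{1/p}$ is a $K$-algebra homomorphism $B\to K^{1/p}$. So every class in $H^1(K,G)$ dies over $K^{1/p}$.

Next, $G$ has a subgroup $M$ with $H^1(K,M)$ infinite. To see this, consider the Cartier dual $G^D$.

* If $G^D$ is connected, then $G$ contains $M=\alpha_p$ by (D). The group $H^1(K,M)=K/K^p$ is a nonzero vector space over the infinite field $K^p$.
* Otherwise, the component group of $G^D$ is a nonzero étale quotient killed by $p$. Its dual $M\subset G$ becomes $\mu_p^r$, with $r\ge1$, over a finite Galois extension of $K$. Then $H^1(K,M)$ is infinite by Lemma 1.

The map $H^1(K,M)\to H^1(K,A[p])$ factors through $H^1(K,G)$, and its kernel is a quotient of the finite group $(A[p]/M)(K)$. So its image is infinite and dies over $K^{1/p}$. ∎

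**Lemma 3.** *Let $k$ be a local field of characteristic $p$, let $t\in k$, and let $X$ be a smooth $k$-variety. For $\varepsilon\in k$, put*
$$R_\varepsilon=k[y]/(y^p-\varepsilon^{p-1}y-t).$$
*If $X(R_0)\ne\varnothing$, then $X(R_\varepsilon)\neq\varnothing$ for all sufficiently small $\varepsilon$.*

*Proof.* The scheme $\operatorname{Spec}R_0$ has a single point. By smoothness, we may therefore shrink $X$ around the given $R_0$-point $z_0$ and assume that $X\subset\mathbb A^d$ is defined by equations $f_1=\dots=f_m=0$ whose Jacobian matrix has an invertible $m\times m$ minor.

Identify each $R_\varepsilon$ with $k^{\oplus p}$ using the basis $1,y,\dots,y^{p-1}$. The structure constants of its multiplication are polynomials in $\varepsilon$. Hence the maps $(f_1,\dots,f_m)\colon R_\varepsilon^d\to R_\varepsilon^m$ have the form $z\mapsto\Phi(\varepsilon,z)$ for a single polynomial map
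$$\Phi\colon k\times k^{\oplus pd}\to k^{\oplus pm}.$$

We have $\Phi(0,z_0)=0$. The derivative of $\Phi$ with respect to $z$ at $(0,z_0)$ is the map $R_0^d\to R_0^m$ given by the Jacobian matrix at $z_0$, so it is surjective. By the implicit function theorem, $\Phi(\varepsilon,z)=0$ has a solution $z$ for every sufficiently small $\varepsilon$. Such a solution is a point of $X(R_\varepsilon)$. ∎

We now prove the Claim.

**The classes.** By Lemma 2, choose $N$ distinct classes in $H^1(K,A[p])$ that die over $K^{1/p}$. Let $X_1,\dots,X_N$ be the $A$-torsors representing their images in $H^1(K,A)$, and put $X=X_1\times\dots\times X_N$. This is a smooth $K$-variety with a $K^{1/p}$-point. We must find a cyclic $L/K$ of degree $p$ such that $X(L_u)\ne\varnothing$ for all $u$.

Being smooth, $X$ has a point over a finite separable extension of $K$, and hence over $K_v^{\mathrm{nr}}$ for almost all $v$. By (C), there is a finite nonempty set $T$ of places such that $X(K_v)\ne\varnothing$ for all $v\notin T$.

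**The field.** Pick $v_0\in T$ and $t\in K$ with $v_0(t)=1$. Since $t\notin K^p$ and $[K^{1/p}:K]=p$, we have $K^{1/p}\cong K[y]/(y^p-t)$. So $X$ has a point over $K_v[y]/(y^p-t)$ for every $v$.

By weak approximation, choose $\varepsilon\in K^\times$ with $v_0(\varepsilon)>0$ that is small enough for Lemma 3 to apply over $K_v$ for every $v\in T$. Put
$$L=K[y]/(y^p-\varepsilon^{p-1}y-t).$$
The polynomial is Eisenstein at $v_0$, so $L$ is a field of degree $p$ over $K$. Its roots are the $p$ distinct elements $y+j\varepsilon\in L$ with $j\in\mathbb F_p$, so $L/K$ is cyclic.

For $v\in T$, Lemma 3 gives a point of $X$ over $L\otimes_KK_v=\prod_{u\mid v}L_u$. For $v\notin T$, there is already a point over $K_v$. Hence $X(L_u)\neq\varnothing$ for every place $u$ of $L$. This proves the Claim and completes the proof of the Theorem. ∎
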